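\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SH}{\mathcal{SH}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Extrapolated Bendlets:\\ \large Classification of Boundary Jets with Rapid Decay in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct higher-order shearlets that classify the discontinuities of piecewise smooth functions on $\R^d$, for every $d\ge2$ and to every prescribed Taylor order. The boundary hypersurfaces may meet in edges, corners, junctions and cusps. The transform decays faster than every power of the scale unless its polynomial shear matches the Taylor polynomial of one of these hypersurfaces. When it does match, the normalized transform equals the jump of the function, or an angular mean of it, up to an equally small error. The generator is a Schwartz function. Compact support can be kept for any fixed decay order, but we prove that for $d\ge3$ it is incompatible with rapid decay. The range of scaling exponents is optimal. For the detection of curvature on smooth boundaries, the generator is given by an explicit formula in all dimensions.
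\end{abstract}

\section{Introduction}

Images and volume data are often modelled as functions that are smooth away from a few hypersurfaces. Much of their content lies in the position, orientation and curvature of these interfaces. Directional multiscale transforms read such quantities off the decay of coefficients at fine scales. The larger the gap between the decay for correct and for incorrect parameters, the sharper the resulting classification.

Lessig, Petersen and Sch\"afer \cite{LPS} showed that curvature can be detected in this way. Their bendlets are shearlets with a quadratic shear and scaling exponent $\frac13<\alpha<\frac12$. For the characteristic function of a smooth planar domain, their main result \cite[Thm.~3.1]{LPS} gives coefficients of size $a^{(1+\alpha)/2}$ at scale $a$ when position, normal and curvature are correct. If only the curvature is wrong, the size is $a^{(2-\alpha)/2}$. The two cases thus differ by a factor $a^{1/2-\alpha}$, whose exponent is below $\frac16$.

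We show that a suitable generator makes this gap larger than every power of $a$. This holds in all dimensions, for shears of all orders, for smoothly varying intensities, and at points where several interfaces meet.

\subsection{Related Work}

Shearlets resolve the wavefront set \cite{KL}. They classify regular points and corners of planar boundaries \cite{GL09,KP}, piecewise smooth surfaces in $\R^3$ \cite{GL12}, and edges of piecewise smooth functions \cite{GL16}. With non-parabolic scaling they also measure the flatness of an edge \cite{GL17}. Shears of arbitrary order were defined in \cite{LPS}, where an extension to three dimensions and a classification beyond second order were proposed as future work.

The closest results are those on Taylorlets. Fink \cite{F} used generalized vanishing moments to detect any number of Taylor coefficients of a planar curve, with any prescribed polynomial gap. Fink and K\"ahler \cite{FK} constructed a Schwartz generator with infinitely many such moments. It gives rapid decay for all incorrect parameters on the planar model functions $(x_1-q(x_2))^j\chi_{\R_\pm}(x_1-q(x_2))$ with $q\in C^\infty$. Unlike ours, their generator serves all $j$ and all admissible $\alpha$ at once. Fink's dissertation \cite{Fthesis} also carries Taylorlets over to surfaces in $\R^3$. We have not compared our rates with that part of it, and we claim no priority for curvature detection on smooth surfaces in $\R^3$ as such.

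Our generator is a series of dilates of one bump function. This device is used in \cite{FK}, and it is a form of Richardson extrapolation \cite{Sidi}. The main work is to show that one series suffices for all signals. For this we use Bernstein's method of complex powers \cite{Ber} and $b$-functions with respect to a weight vector \cite{SST,ALM}. The passage from a generic polynomial to all polynomials of bounded degree follows the strategy of Lyubeznik \cite{Lyu} and Leykin \cite{Ley} for Bernstein--Sato polynomials.

\subsection{Outline and Contribution}

Section~\ref{sec:con} defines the transform, the signals and the generators. Section~\ref{sec:main} proves the classification result, Theorem~\ref{thm:main}. It goes beyond \cite{LPS,F,FK} in three respects. It holds in every dimension, with no nondegeneracy assumption on the surface or on the error in the shear. It allows variable intensities and several interfaces in arbitrary relative position. Finally, it determines the coefficient for correct parameters up to a rapidly decaying error.

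Section~\ref{sec:explicit} gives an explicit second-order generator in every dimension. It also gives a compactly supported planar generator whose coefficients on piecewise constant images are eventually zero for all incorrect parameters. We then show that the range of $\alpha$ cannot be enlarged, and that rapid decay rules out compact support when $d\ge3$.

\section{Construction}\label{sec:con}

Let $d\ge2$ and write $x=(x_1,y)$ with $y=(x_2,\dots,x_d)$. For $0<\alpha\le1$ and $a>0$ put
\[
w=(1,\alpha,\dots,\alpha),\qquad \nu=1+(d-1)\alpha,\qquad A_a(x_1,y)=(ax_1,a^\alpha y).
\]
Asymptotic statements refer to $a\to0$. Their constants may depend on the signal, the generator and all other parameters. We write $O(a^\infty)$ for a quantity that is $O(a^N)$ for every $N$.

\subsection{The cone-adapted systems and transforms}

Let $\mathcal P_l$ be the space of real polynomials $P(y)$ of degree at most $l$ with $P(0)=0$, and let $S_P(x_1,y)=(x_1+P(y),y)$. For $\iota\in\{1,\dots,d\}$, let $\Pi_\iota$ interchange the coordinates $x_1$ and $x_\iota$.

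\begin{definition}
For a real $\psi\in L^1(\R^d)$, $P\in\mathcal P_l$ and $p\in\R^d$ set
\[
\psi_{a,P,p,\iota}(x)=a^{-\nu/2}\,\psi\big(A_a^{-1}S_{-P}\Pi_\iota(x-p)\big).
\]
The $l$-th order shearlet transform of $f\in L^\infty(\R^d)$ is $\SH_\psi f(a,P,p,\iota)=\int f\,\psi_{a,P,p,\iota}\,dx$.
\end{definition}

For $d=l=2$ this is the cone-adapted bendlet transform of \cite{LPS}. Once $(P,p,\iota)$ is fixed, we write $\tilde g(x)=g(p+\Pi_\iota S_Px)$ for any function $g$. The \emph{normalized transform} is
\begin{equation}\label{eq:T}
T_\psi(a):=a^{-\nu/2}\,\SH_\psi f(a,P,p,\iota)=\int\tilde f(A_ax)\,\psi(x)\,dx .
\end{equation}

\subsection{Sheets, types and jump profiles}

\begin{definition}\label{def:signal}
A function $f\in L^\infty(\R^d)$ is \emph{piecewise smooth with at most $m$ sheets at $p$} if, almost everywhere near $p$,
\[
f=\sum_{\varepsilon\in\{\pm1\}^{m'}}f_\varepsilon\,\chi_{\{\varepsilon_1\rho_1>0,\dots,\varepsilon_{m'}\rho_{m'}>0\}},\qquad 0\le m'\le m,
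\]
where the $f_\varepsilon$ are $C^\infty$, and the $\rho_i$ are real $C^\infty$ functions with $\rho_i(p)=0$ and $\nabla\rho_i(p)\ne0$. The hypersurfaces $\Gamma_i=\{\rho_i=0\}$ are the \emph{sheets}. A sheet has \emph{type} $(P,\iota)$ if $\tilde\rho_i(0,y)=O(|y|^{l+1})$ as $y\to0$.
\end{definition}

We use the displayed formula as the pointwise representative of $f$. The case $m'=0$ means that $f$ is smooth near $p$. No transversality between the sheets is assumed.

A sheet has type $(P,\iota)$ exactly when $\Pi_\iota(\Gamma_i-p)$ is locally a graph $x_1=g(y)$ and $P$ is the Taylor polynomial of degree $l$ of $g$. Every sheet has a type with $\|\nabla P(0)\|_\infty\le1$, so bounded linear shears suffice. In these coordinates the normal is $(1,-\nabla P(0))$. For $l\ge2$ the second fundamental form is $(1+|\nabla P(0)|^2)^{-1/2}D^2P(0)$.

\begin{lemma}\label{lem:blowup}
Let $\frac1{l+1}<\alpha<\frac1l$ and let $f$ be piecewise smooth at $p$. For almost every $y$ and all $x_1\neq0$, the limit $f^*(x)=\lim_{a\to0}\tilde f(A_ax)$ exists. It depends only on the sign of $x_1$ and on $y/|y|$. The \emph{jump profile}
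\[
J(y):=f^*(1,y)-f^*(-1,y)
\]
vanishes if no sheet has type $(P,\iota)$. If there is just one sheet and it has this type, then $J$ is the constant $[f]_\iota(p):=\lim_{t\downarrow0}\big(f(p+te_\iota)-f(p-te_\iota)\big)$.
\end{lemma}

\begin{proof}
Locally uniformly in $x$ we have $\tilde\rho_i(A_ax)=\tilde\rho_i(0,a^\alpha y)+ax_1(\partial_1\tilde\rho_i(0)+o(1))$. If $\Gamma_i$ has type $(P,\iota)$, then $\partial_1\tilde\rho_i(0)\ne0$. Since $(l+1)\alpha>1$, we get $a^{-1}\tilde\rho_i(A_ax)\to\partial_1\tilde\rho_i(0)\,x_1$. Otherwise the Taylor series of $\tilde\rho_i(0,y)$ starts with a nonzero form $q_i$ of some degree $k\in\{1,\dots,l\}$. Since $k\alpha<1$,
\begin{equation}\label{eq:wrong}
a^{-k\alpha}\tilde\rho_i(A_ax)\to q_i(y)\qquad\text{locally uniformly.}
\end{equation}
Off the zero sets of these limits, the signs of the $\tilde\rho_i(A_ax)$ are eventually constant. They form a vector $\varepsilon(x)$, and $f^*(x)=f_{\varepsilon(x)}(p)$. All assertions follow.
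\end{proof}

Thus $J(y)$ is the jump at $p$ across the matching sheets, seen from the direction $y$.

\subsection{Heuristic classification}

Fix real functions $\omega\in C_c^\infty(\R)$ and $\varphi\in C_c^\infty(\R^{d-1})$ with $\omega(0)=1$ and $\int\varphi=1$. Our starting generator is
\[
\psi_0(x_1,y)=-\omega'(x_1)\,\varphi(y).
\]
The integrals of $-\omega'$ over $(0,\infty)$ and $(-\infty,0)$ are $1$ and $-1$. Lemma~\ref{lem:blowup} and dominated convergence therefore give
\begin{equation}\label{eq:limit}
\lim_{a\to0}T_{\psi_0}(a)=\int J(y)\varphi(y)\,dy .
\end{equation}
This limit already separates correct from incorrect parameters, but it is approached slowly.

To see why, let $f=\chi_{\{x_1>g(y)\}}$, $p=0$, $\iota=1$ and $h=g-P$. Then $T_{\psi_0}(a)=\int\omega(h(a^\alpha y)/a)\,\varphi(y)\,dy$. If $h$ starts with a form $q$ of degree at most $l$, the integrand concentrates near the cone $\{q=0\}$. In the plane this cone is a point. In higher dimensions it can have complicated singularities, and the higher terms of $h$ influence the rate. One expects an expansion in terms $a^\sigma\log^ka$. We will prove that the exponents lie in a discrete set \emph{that does not depend on the signal}. One fixed combination of dilates then removes all of them.

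\subsection{Extrapolated generators}

For an entire function $C(z)=\sum_{k\ge0}c_kz^k$ with real coefficients and $C(1)=1$, define
\begin{equation}\label{eq:gen}
\psi^C(x)=\sum_{k\ge0}c_k\,2^{-k\nu}\,\psi_0\big(A_{2^k}^{-1}x\big).
\end{equation}
Each Schwartz seminorm of the dilates grows at most geometrically in $k$, and $\sum|c_k|R^k<\infty$ for all $R$. Hence $\psi^C$ is a Schwartz function. It has compact support if $C$ is a polynomial.

A \emph{power-log sum} is a finite sum $u(a)=\sum_\sigma a^\sigma\pi_\sigma(\log a)$ with distinct $\sigma\in\C$ and polynomials $\pi_\sigma$. For a nonzero polynomial $B$, the solutions of $B(a\partial_a)u=0$ are the power-log sums in which each nonzero $\pi_\sigma$ has degree less than the multiplicity of $\sigma$ as a zero of $B$.

\begin{lemma}\label{lem:extra}
Suppose $T_{\psi_0}(a)=\ell+\sum_\sigma a^\sigma\pi_\sigma(\log a)+O(a^N)$, with a constant $\ell$ and a finite sum over exponents with $\re\sigma\le N$. If $C$ vanishes at each $2^\sigma$ to order greater than $\deg\pi_\sigma$, then $T_{\psi^C}(a)=\ell+O(a^N)$.
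\end{lemma}

\begin{proof}
By \eqref{eq:T}, $T_{\psi^C}(a)=\sum_kc_kT_{\psi_0}(2^ka)$. Since $T_{\psi_0}$ is bounded on $(0,\infty)$, the remainder $E$ in the hypothesis satisfies $|E(a)|\lesssim a^N+a^{N+1}$ for all $a>0$. So $\sum_kc_kE(2^ka)=O(a^N)$. The constant is reproduced because $C(1)=1$. The other terms cancel because
\[
\sum_kc_k\,k^j\,2^{k\sigma}=\big((z\partial_z)^jC\big)(2^\sigma)=0\qquad\text{for }0\le j\le\deg\pi_\sigma. \qedhere
\]
\end{proof}

\section{The Classification Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $l,m\ge1$ and $\frac1{l+1}<\alpha<\frac1l$. There is an entire function $C$, depending only on $d$, $\alpha$ and $m$, such that the Schwartz function $\psi=\psi^C$ has the following properties. Let $f$ be piecewise smooth with at most $m$ sheets at $p$, and let $P\in\mathcal P_l$ and $\iota\in\{1,\dots,d\}$.
\begin{enumerate}
\item If no sheet has type $(P,\iota)$, in particular if $f$ is smooth near $p$, then
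\[
\SH_\psi f(a,P,p,\iota)=O(a^\infty).
\]
\item If there is just one sheet and it has type $(P,\iota)$, then
\[
\SH_\psi f(a,P,p,\iota)=a^{\nu/2}\,[f]_\iota(p)+O(a^\infty).
\]
\item In general, with the jump profile $J$ of Lemma~\ref{lem:blowup},
\[
\SH_\psi f(a,P,p,\iota)=a^{\nu/2}\int J(y)\varphi(y)\,dy+O(a^\infty).
\]
\end{enumerate}
Moreover, for each $N\in\N$ there is a polynomial $C$, depending only on $d,\alpha,m,N$, such that $\psi^C\in C_c^\infty(\R^d)$ satisfies 1--3 with errors $O(a^{N+\nu/2})$.
\end{theorem}

For $l=2$, the normalized transform $T_\psi(a)$ compares with earlier results as follows. Here $M$ is the number of vanishing moments in \cite{LPS}.
\begin{center}
\begin{tabular}{l|c|c|c}
 & \cite{LPS}, $d=2$ & \cite{FK}, $d=2$ & Theorem~\ref{thm:main}, $d\ge2$\\ \hline
wrong position & $O(a^\infty)$ & $O(a^\infty)$ & $O(a^\infty)$\\
wrong normal & $O(a^{(1-\alpha)(M+1)})$ & $O(a^\infty)$ & $O(a^\infty)$\\
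wrong curvature & $O(a^{1/2-\alpha})$ & $O(a^\infty)$ & $O(a^\infty)$\\
all correct & $\asymp1$ & $\asymp1$ & $[f]_\iota(p)+O(a^\infty)$\\
edge, corner, junction & not covered & not covered & $\int J\varphi+O(a^\infty)$
\end{tabular}
\end{center}
The gain comes from the choice of generator. For the generators considered in \cite{LPS}, the rate $a^{1/2-\alpha}$ is in general attained.

As an example, let $f$ be the characteristic function of an axis-parallel cube in $\R^3$, and let $\varphi$ be radial. Take $P=0$ and choose $\iota$ to match a face. Up to $O(a^\infty)$, the value $|T_\psi(a)|$ is $1$ inside that face, $\frac12$ inside its edges and $\frac14$ at its vertices.

The theorem also detects jumps of derivatives. If $f$ is bounded and its weak derivative $\partial_\iota^jf$ satisfies the hypotheses, integration by parts gives $\SH_{\partial_1^j\psi}f=(-a)^j\,\SH_\psi(\partial_\iota^jf)$ in the cone $\iota$.

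The proof has three stages. We derive a functional equation that is uniform over polynomials of bounded degree. We convert it into asymptotic expansions for polynomial domains. Then we approximate the signal and extrapolate.

\subsection{A uniform functional equation}

For a field $\K\supset\C$, let $\A_\K$ be the Weyl algebra with basis $x^\beta\partial^\gamma$, $\beta,\gamma\in\N_0^d$. Give $x^\beta\partial^\gamma$ the weight $w\cdot(\beta-\gamma)$. This is a grading. We write $\A^c$, $\A^{\ge c}$ and $\A^{>c}$ for the spans of the monomials of the indicated weights. The Euler operator $\theta=\sum_jw_jx_j\partial_j$ has weight $0$, and
\begin{equation}\label{eq:comm}
X\,q(\theta)=q(\theta-c)\,X\qquad\text{for }X\in\A^c,\ q\in\K[z].
\end{equation}
Let $\B_n$ be the span of the monomials with $|\beta|+|\gamma|\le n$. For a nonzero polynomial $\rho$, operators act on formal expressions $q\rho^s$ by the rule $\partial_j(q\rho^s)=(\partial_jq+sq\,\partial_j\rho/\rho)\rho^s$. We use two theorems of Bernstein, valid over every field of characteristic zero \cite{Ber}, \cite[Ch.~9 and 10]{Cou}.
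\begin{itemize}
\item[(B1)] If $e$ is a nonzero element of a left $\A_\K$-module, then $\dim_\K\B_ne\ge cn^d$ for some $c>0$ and all large $n$.
\item[(B2)] If $0\ne\rho\in\K[x]$ and $s$ is an indeterminate, there are $0\ne q\in\K[s]$ and $D\in\A_\K[s]$ with $q(s)\rho^s=D(s)\rho^{s+1}$.
\end{itemize}

\begin{lemma}\label{lem:alg}
Let $\kappa\in\N$ and $L>0$. There is $B\in\C[z,s]$ with $B(z,0)\not\equiv0$ and the following property. For every nonzero $\rho\in\C[x]$ of degree at most $\kappa$, there are $0\ne g\in\C[s]$ and $R\in\A_\C^{\ge L}[s]$ with
\begin{equation}\label{eq:fe}
g(s)\,B(\theta,s)\,\rho^s=R(s)\,\rho^s .
\end{equation}
\end{lemma}

\begin{proof}
Let $V\ne\{0\}$ be an irreducible Zariski closed subset of the space of polynomials of degree at most $\kappa$. Let $\mathcal O$ be its coordinate ring and $\K_0$ the fraction field of $\mathcal O$. Let $\rho\in\mathcal O[x]$ be the generic polynomial, whose coefficients are the coordinate functions on $V$. Take for $\K$ an algebraic closure of $\K_0(s)$, and put
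\[
\A=\A_\K,\qquad \mu=\rho^s,\qquad M=\K[x,1/\rho]\,\mu,\qquad F_c=\A^{\ge c}\mu .
\]
Apply (B2) over $\K_0$ and replace $s$ by $s-1,s-2,\dots$. This gives $M=\A\mu$. Every element of $\B_n\mu$ has the form $q\rho^{-n}\mu$ with $\deg q\le n(\kappa+1)$, so $\dim\B_n\mu=O(n^d)$.

\medskip\noindent\textbf{Part 1.} \emph{There is a nonzero $b\in\K[z]$ with $b(\theta)\mu\in\A^{>0}\mu$.}

This is the existence of the $b$-function for a weight vector \cite[Sec.~5.1]{SST}, \cite[Sec.~4]{ALM}. We include a proof over $\K$. Let $I$ be the annihilator of $\mu$, and let $I'$ be the span of the lowest-weight components of the elements of $I$. Then $I'$ is a graded left ideal, and it suffices to show that $I'\cap\K[\theta]\ne0$.

Passing to lowest-weight components preserves the dimension of a finite-dimensional subspace. Hence $\dim(I'\cap\B_n)\ge\dim(I\cap\B_n)$, and the image of $\B_n$ in $M'=\A/I'$ has dimension $O(n^d)$. By \eqref{eq:comm} we have $I'\theta\subset I'$. So $M'$ is a $\K[z]$-module with $z$ acting as right multiplication by $\theta$, and this action commutes with that of $\A$.

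Suppose $I'\cap\K[\theta]=0$. Then the class $e$ of $1$ is nonzero in the $\A_{\K(z)}$-module $\K(z)\otimes_{\K[z]}M'$. By (B1), there are at least $cn^d$ monomials $X_i\in\B_n$ for which the $X_ie$ are independent over $\K(z)$. The operators $X_i\theta^j\in\B_{3n}$, $0\le j<n$, are then independent over $\K$ modulo $I'$. There are at least $cn^{d+1}$ of them, which contradicts the bound $O(n^d)$.

\medskip\noindent\textbf{Part 2.} \emph{Iteration.}

Choose $b$ monic of least degree $k$. Choose a finite nonempty set $W\subset(0,\infty)$ with $b(\theta)\mu\in\sum_{c\in W}\A^c\mu$. Let $0=c_0<c_1<\cdots$ be the finite sums of elements of $W$; they tend to infinity. Multiplication by a polynomial in $\theta$ preserves each $\A^c\mu$. For $X\in\A^{c_j}$ we have $b(\theta-c_j)X\mu=Xb(\theta)\mu$. Induction on $j$ therefore gives
\[
b(\theta-c_{j-1})\cdots b(\theta-c_0)\,\mu\in\sum_{i\ge j}\A^{c_i}\mu .
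\]
Thus for every $t\in\R$,
\begin{equation}\label{eq:iter}
b_t(\theta)\mu\in F_t,\qquad\text{where } b_t(z):=\prod_{c_j<t}b(z-c_j).
\end{equation}
The $c_j$ are distinct, so every zero of $b_t$ has multiplicity at most $k$.

For $X\in\A^c$, the operator $b_{t-c}(\theta-c)$ maps $X\mu$ into $F_t$. It follows that
\begin{equation}\label{eq:eigen}
M/F_t=\bigoplus_{\lambda\in\K}E^t_\lambda,\qquad E_\lambda^t:=\ker\big((\theta-\lambda)^k\text{ on }M/F_t\big).
\end{equation}
In particular, for $t\ge t'$ the natural map $E^t_\lambda\to E_\lambda^{t'}$ is onto.

\medskip\noindent\textbf{Part 3.} \emph{The zeros of $b$ are algebraic over $\C(s)$.}

We use the familiar principle that a flat connection keeps exponents constant. Suppose a zero $\lambda$ of $b$ is transcendental over $\C(s)$. Then there is a derivation $\xi$ of $\K$ that vanishes on $\C(s)$ and has $\xi\lambda=1$. Extend it to $\K[x,1/\rho]$ by $\xi x_j=0$, and define on $M$
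\[
\nabla(q\mu)=\big(\xi q+sq\,\xi\rho/\rho\big)\mu .
\]
This map commutes with all $x_j$. It commutes with all $\partial_j$ because $\xi(\partial_j\rho/\rho)=\partial_j(\xi\rho/\rho)$. So $\nabla(X\mu)=(\xi X)\mu+X\nabla\mu$, where $\xi$ acts on the coefficients of $X$. Since $M=\A\mu$, we have $\nabla\mu\in F_{-r}$ for some $r\ge0$. Hence $\nabla F_t\subset F_{t-r}$ for all $t$.

Put $Z=\theta-\lambda$. Then $\nabla Z=Z\nabla-1$, and so
\[
\nabla^kZ^kv\in(-1)^kk!\,v+ZM\qquad\text{for all }v\in M.
\]
Every class in $E_\lambda^{c_1}$ has a representative $v$ with $Z^kv\in F_{c_1+kr}$, by the surjectivity noted after \eqref{eq:eigen}. Then $\nabla^kZ^kv\in F_{c_1}$, so the class lies in $Z(M/F_{c_1})$. By \eqref{eq:eigen}, $Z$ maps $E^{c_1}_\lambda$ onto itself. It is also nilpotent there, so $E_\lambda^{c_1}=0$.

Thus $Z$ is injective on $M/F_{c_1}$. Since $b(\theta)\mu\in F_{c_1}$, the polynomial $b(z)/(z-\lambda)$ also maps $\mu$ into $F_{c_1}\subset\A^{>0}\mu$. This contradicts the minimality of $k$.

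\medskip\noindent\textbf{Part 4.} \emph{Specialization.}

By Part 3, $b_L$ divides in $\K[z]$ some nonzero $B_V\in\C[z,s]$. After cancelling a power of $s$, we may assume $B_V(z,0)\not\equiv0$. By \eqref{eq:iter}, $B_V(\theta,s)\mu=\sum_it_iX_i\mu$ for finitely many monomials $X_i$ of weight at least $L$ and some $t_i\in\K$.

After multiplication by a power of $\rho$, this identity is a linear system for the $t_i$ with coefficients in $\mathcal O[s]$. It is therefore solvable in $\K_0(s)$. Clearing denominators gives \eqref{eq:fe} with $B=B_V$, with $0\ne g\in\mathcal O[s]$, and with an operator $R$ whose coefficients lie in $\mathcal O[s]$. We can evaluate this identity at each point of $V$ where neither $\rho$ nor $g$ becomes the zero polynomial. The remaining points form a proper closed subset of $V$.

Start with the whole space of polynomials and repeat the argument on the irreducible components of each remaining set. The dimension drops each time, so finitely many $B_V$ cover all nonzero $\rho$. Their product is the required $B$, because further factors $B_V(\theta,s)$ have weight $0$.
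\end{proof}

\subsection{Expansions for polynomial domains}

We need two elementary facts about power-log sums.
\begin{itemize}
\item[(E1)] If a power-log sum is $o(a^c)$, it has no terms with $\re\sigma\le c$.
\item[(E2)] If $I\in C^\infty((0,1])$, $B\ne0$ and $B(a\partial_a)I=O(a^{N+1})$, then $I=u+O(a^N)$ with $B(a\partial_a)u=0$.
\end{itemize}
For (E1), suppose such terms exist. Take the least real part $c'$ and the highest power $j$ of the logarithm among the terms with that real part. Dividing by $a^{c'}\log^ja$ shows that a nonzero trigonometric polynomial in $\log a$ tends to $0$. This is impossible, since its mean square is positive.

For (E2), choose $c\in(N,N+1)$ different from the real parts of the zeros of $B$. If $g=O(a^c)$, then $(a\partial_a-\sigma)v=g$ has the solution $v=a^\sigma\int_{a_0}^at^{-\sigma-1}g(t)\,dt=O(a^c)$, where $a_0=0$ if $\re\sigma<c$ and $a_0=1$ otherwise. Solving factor by factor gives $v=O(a^c)$ with $B(a\partial_a)v=B(a\partial_a)I$. Take $u=I-v$.

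\begin{lemma}\label{lem:ana}
For $\kappa,N\in\N$ there is a nonzero $b\in\C[z]$ with the following property. Let $\rho\ne0$ be a real polynomial of degree at most $\kappa$, let $\Omega$ be a union of connected components of $\{\rho\ne0\}$, and let $\Phi\in C_c^\infty(\R^d)$. Then
\[
\int\chi_\Omega(A_ax)\,\Phi(x)\,dx=u(a)+O(a^N)\qquad\text{for some $u$ with }b(a\partial_a)u=0 .
\]
\end{lemma}

\begin{proof}
Take $B$ from Lemma~\ref{lem:alg} with $L=N+2$, and let $b(z)=B(z,0)$. Put $U_s=\chi_\Omega|\rho|^s$, extended by zero off $\Omega$, and
\[
I_\Phi(a,s)=\int U_s(A_ax)\,\Phi(x)\,dx .
\]

We first bound these integrals near $s=0$. Let $G$ be a closed ball containing $\supp\Phi$. The Remez inequality of Brudnyi and Ganzburg \cite{BG} implies, for every nonzero real polynomial $q$ of degree at most $\kappa$, that
\[
|\{x\in G:|q(x)|\le t\}|\le4d\,|G|\,\big(t/\textstyle\sup_G|q|\big)^{1/\kappa}.
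\]
Write $\rho(A_ax)=a^{c_*}\rho_a(x)$, where $c_*\ge0$ is the lowest weight in $\rho$. For $0<a\le1$, the numbers $\sup_G|\rho_a|$ are bounded above and bounded away from zero. Hence there is $r_0>0$ such that
\begin{equation}\label{eq:neg}
\int_G|\rho(A_ax)|^{\re s}\,dx\lesssim a^{-1}\qquad\text{for }|s|\le r_0,\ 0<a\le1 .
\end{equation}
In particular, $I_\Phi(a,s)$ is holomorphic in $\re s>-r_0$.

Let $X^t$ denote the formal transpose of $X$. For any distribution $U$ and any $X\in\A_\C^c$,
\begin{equation}\label{eq:scale}
a\partial_a\langle U\circ A_a,\Phi\rangle=\langle(\theta U)\circ A_a,\Phi\rangle,\qquad
\langle(XU)\circ A_a,\Phi\rangle=a^c\langle U\circ A_a,X^t\Phi\rangle .
\end{equation}
Since $\partial\Omega\subset\{\rho=0\}$, the function $U_s$ has any prescribed number of continuous derivatives once $\re s$ is large. These derivatives obey the formal rule for $\rho^s$ on $\Omega$ and vanish elsewhere. So \eqref{eq:fe} holds for $U_s$ when $\re s$ is large. Splitting $R$ into its finitely many homogeneous components $R_c$ and using \eqref{eq:scale}, we obtain
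\[
g(s)\,B(a\partial_a,s)\,I_\Phi(a,s)=\sum_{c\ge L}a^c\,I_{R_c(s)^t\Phi}(a,s).
\]
The function $B(a\partial_a,s)I_\Phi=I_{B(\theta^t,s)\Phi}$ is holomorphic in $\re s>-r_0$, and so is the right-hand side. The identity therefore extends to this half-plane.

Choose a circle $|s|=r<r_0$ on which $g$ has no zero. By \eqref{eq:neg}, $B(a\partial_a,s)I_\Phi(a,s)=O(a^{L-1})$ uniformly on this circle. The maximum principle gives the same bound at $s=0$. Now apply (E2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:blowup}, statements 1 and 2 are special cases of statement 3. Write $T=T_{\psi_0}$ and $\ell=\int J\varphi$.

\medskip\noindent\textbf{Part 1.} \emph{For each $N$ there is a nonzero polynomial $B_N$, depending only on $d,\alpha,m,N$, such that}
\begin{equation}\label{eq:exp}
T(a)=u_N(a)+O(a^N)\qquad\text{with }B_N(a\partial_a)u_N=0 .
\end{equation}

Fix an integer $n\ge1$ with $\alpha(n+1)\ge N+\nu$. Let $r_i$ and $g_\varepsilon=\sum_{|\beta|\le n}g_{\varepsilon,\beta}x^\beta$ be the Taylor polynomials of degree $n$ of $\tilde\rho_i$ and $\tilde f_\varepsilon$ at $0$. The set $A_a\supp\psi_0$ lies in a ball of radius $O(a^\alpha)$. On this ball, $\tilde\rho_i-r_i$ and $\tilde f_\varepsilon-g_\varepsilon$ are $O(a^{\alpha(n+1)})$.

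The signs of $\tilde\rho_i$ and $r_i$ can differ only where $|\tilde\rho_i|\lesssim a^{\alpha(n+1)}$. Since $\nabla\tilde\rho_i(0)\ne0$, that part of the ball has measure $O(a^{\alpha(n+1)})$. Its preimage under $A_a$ has measure $O(a^{\alpha(n+1)-\nu})=O(a^N)$. With $\Omega_\varepsilon=\{\varepsilon_ir_i>0\text{ for all }i\}$, we conclude that
\[
T(a)=\sum_\varepsilon\sum_{|\beta|\le n}g_{\varepsilon,\beta}\,a^{w\cdot\beta}\int\chi_{\Omega_\varepsilon}(A_ax)\,x^\beta\psi_0(x)\,dx+O(a^N).
\]
The polynomial $\rho=\prod_ir_i$ is nonzero and has degree at most $mn$. Each $\Omega_\varepsilon$ is a union of components of $\{\rho\ne0\}$. Take $b$ from Lemma~\ref{lem:ana} with $\kappa=mn$. Then \eqref{eq:exp} holds with $B_N(z)=\prod_{|\beta|\le n}b(z-w\cdot\beta)$.

\medskip\noindent\textbf{Part 2.} \emph{A discrete set of exponents.}

For $j\ge1$, let $\Sigma_j$ be the finite set of zeros of $B_{j+1}$ in the strip $j-1<\re\sigma\le j$. Let $k_\sigma$ be the multiplicity of $\sigma\in\Sigma_j$ in $B_{j+1}$. These data do not depend on $f,p,P,\iota$.

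By \eqref{eq:limit}, $u_{N+1}-\ell=o(1)$. So by (E1), all exponents of $u_{N+1}-\ell$ have positive real part. For $1\le j\le N$ we have $u_{N+1}-u_{j+1}=o(a^j)$. By (E1) again, these two sums have the same terms in the $j$-th strip. Terms with $\re\sigma>N$ are $O(a^N)$. Therefore
\begin{equation}\label{eq:final}
T(a)=\ell+\sum_{\sigma\in\Sigma_1\cup\dots\cup\Sigma_N}a^\sigma\pi_\sigma(\log a)+O(a^N),\qquad\deg\pi_\sigma<k_\sigma .
\end{equation}

\medskip\noindent\textbf{Part 3.} \emph{Extrapolation.}

For $\sigma\in\Sigma_j$ we have $|2^\sigma|>2^{j-1}$. So the points $2^\sigma$ differ from $1$, and only finitely many exponents contribute to any bounded set. By the Weierstrass product theorem, there is an entire function $C_0$ with $C_0(1)=1$ that vanishes at each $2^\sigma$ to order at least $k_\sigma$. The function $C(z)=C_0(z)\overline{C_0(\bar z)}$ has the same properties and real coefficients.

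Lemma~\ref{lem:extra} and \eqref{eq:final} give $T_{\psi^C}(a)=\ell+O(a^N)$ for every $N$. This is statement 3. For a single $N$, only $\Sigma_1,\dots,\Sigma_N$ are needed, and $C_0$ can be a polynomial. \qed

\section{Explicit Generators and Sharpness}\label{sec:explicit}

For curvature detection on smooth boundaries, the functional equation can be written down directly.

\begin{proposition}\label{prop:explicit}
Let $l=2$, $m=1$ and $\frac13<\alpha<\frac12$. Let $\Sigma$ be the set of nonzero numbers $i(\frac12-\alpha)+j(3\alpha-1)$ with $i,j\in\N_0$. In every dimension, Theorem~\ref{thm:main} holds with
\[
C(z)=\prod_{\sigma\in\Sigma}\left(\frac{1-2^{-\sigma}z}{1-2^{-\sigma}}\right)^2 .
\]
The factors with $\sigma\le N$ give the compactly supported version. For $\alpha=\frac38$ one has $\Sigma=\{\frac18,\frac28,\frac38,\dots\}$.
\end{proposition}

\begin{proof}
The product converges because $\sum_{\sigma\in\Sigma}2^{-\sigma}<\infty$. The set $\Sigma$ is closed under addition and contains $\alpha$, $1-\alpha$ and $1$. Call a function \emph{admissible} if, for every $N$, it agrees up to $O(a^N)$ with a finite combination of $a^\sigma$ and $a^\sigma\log a$, $\sigma\in\Sigma\cup\{0\}$. By \eqref{eq:limit}, (E1) and Lemma~\ref{lem:extra}, it suffices to show that $T_{\psi_0}$ is admissible.

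Put $\epsilon=a^\alpha$, $\delta=a^{1-\alpha}$ and $\tau=a^{3\alpha-1}$. By Taylor's theorem, smooth functions of these parameters are admissible. Near $0$ we have $\tilde f=F_0+F_1\chi_{\{\tilde\rho>0\}}$ with smooth $F_0,F_1$, and the term $F_0$ contributes such a smooth function. We may change the sign of $\tilde\rho$ by adjusting $F_0$ and $F_1$.

Suppose first that $\nabla_y\tilde\rho(0)\ne0$, say $\partial_2\tilde\rho(0)\ne0$. We may take $\tilde\rho=x_2-\gamma(x_1,x_3,\dots,x_d)$ with $\gamma(0)=0$. The domain of integration in \eqref{eq:T} is
\[
x_2>\epsilon^{-1}\gamma(\epsilon\delta x_1,\epsilon x_3,\dots,\epsilon x_d).
\]
The right-hand side is smooth in $(\epsilon,\delta,x)$, including at $\epsilon=0$. So the integral is smooth in $(\epsilon,\delta)$.

Otherwise we may take $\tilde\rho=x_1-Q(y)-h(y)$, with a quadratic form $Q$ and $h=O(|y|^3)$. Then $h(\epsilon y)/a=\tau\,\eta(\epsilon,y)$ with $\eta$ smooth. Let $\mu=\chi_{\{x_1>Q(y)\}}$. The substitution $x_1\mapsto x_1+\tau\eta$ turns the integral into
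\[
\int\mu(A_ax)\,F_1\big(a(x_1+\tau\eta),\epsilon y\big)\,\psi_0(x_1+\tau\eta,y)\,dx .
\]
Expand the last two factors in $(a,\epsilon,\tau)$. They are supported in a fixed compact set, and $|\mu|\le1$. It therefore remains to show that $\int\mu(A_ax)\Phi(x)\,dx$ is admissible for every $\Phi\in C_c^\infty$. For $Q=0$ this integral is constant.

For $Q\ne0$, a linear change of $y$ gives $Q=\sum_{i=2}^{r+1}\varepsilon_ix_i^2$ with $\varepsilon_i=\pm1$. Put $\Box=\sum_{i=2}^{r+1}\varepsilon_i\partial_i^2$ and $\vartheta=x_1\partial_1$. From $(x_1-Q)\partial_1\mu=0$ and $(x_1-Q)\partial_1^2\mu=-\partial_1\mu$ we obtain
\[
\theta\mu=(1-2\alpha)\vartheta\mu,\qquad
\Box\mu=4Q\,\partial_1^2\mu-2r\,\partial_1\mu=4x_1\partial_1^2\mu+(4-2r)\partial_1\mu .
\]
Hence $x_1\Box\mu=4\vartheta(\vartheta-\frac r2)\mu$. Since $\theta$ and $\vartheta$ commute,
\[
\theta\Big(\theta-r\big(\tfrac12-\alpha\big)\Big)\mu=\big(\tfrac12-\alpha\big)^2\,x_1\Box\mu .
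\]
The operator $x_1\Box$ has weight $1-2\alpha>0$. The iteration leading to \eqref{eq:iter} uses only \eqref{eq:comm}, so it applies with $W=\{1-2\alpha\}$. The resulting polynomials $b_t$ have zeros in $(\frac12-\alpha)\N_0$ of multiplicity at most $2$. By \eqref{eq:scale}, $b_t(a\partial_a)$ maps our integral to a function that is $O(a^t)$. Now (E2) gives admissibility.
\end{proof}

For piecewise constant planar images, which include those of \cite{LPS}, no extrapolation is needed.

\begin{proposition}\label{prop:plane}
Let $d=2$ and $\frac1{l+1}<\alpha<\frac1l$, and let $\varphi$ vanish near $0$. Let $f$ be as in Definition~\ref{def:signal}, with constant $f_\varepsilon$ and any number of sheets. If no sheet has type $(P,\iota)$, then $\SH_{\psi_0}f(a,P,p,\iota)=0$ for all sufficiently small $a$. In general $T_{\psi_0}(a)\to\int J\varphi$.
\end{proposition}

\begin{proof}
The last claim is \eqref{eq:limit}. If no sheet has type $(P,\iota)$, each limit in \eqref{eq:wrong} is a nonzero multiple of a power of $y$. It is thus bounded away from zero on $\supp\psi_0$. For small $a$, the function $\tilde f(A_ax)$ then depends only on the sign of $y$ on that support. The integral in $x_1$ vanishes.
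\end{proof}

Finally, two restrictions in Theorem~\ref{thm:main} are necessary. Below, $D$ ranges over domains with $C^\infty$ boundary and $f=\chi_D$.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Let $\alpha\in(0,1]\setminus(\frac1{l+1},\frac1l)$. There is no $\psi\in L^1(\R^d)$ such that $T_\psi(a)$ always tends to $[f]_\iota(p)$ when $\partial D$ has type $(P,\iota)$ at $p$, and to $0$ when it does not.
\item Let $d\ge3$ and $0<\alpha<1$. If $\psi$ is continuous, has compact support and satisfies statement~1 of Theorem~\ref{thm:main} for all $D$, then $\psi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $p=0$, $P=0$ and $\iota=1$ throughout.

\medskip\noindent\textbf{Part 1.}
Suppose $\psi$ exists. For $D=\{x_1>tx_2^k\}$ we have $T_\psi(a)=G_k(ta^{k\alpha-1})$, where $G_k(t)=\int_{x_1>tx_2^k}\psi$. The function $G_k$ is continuous, and the half-space $\{x_1>0\}$ shows that $G_k(0)=1$.

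If $\alpha\ge\frac1l$, take $k=l$ and a small $t>0$. The type is wrong, but $T_\psi(a)\ge\frac12$ for all $a\le1$.

If $\alpha\le\frac1{l+1}$, take $k=l+1$. As $t\to\infty$, $G_k(t)$ tends to $\int_{x_2^k<0}\psi$. This is trivially zero for even $k$. For odd $k$ it is the normalized transform of the half-space $\{x_2<0\}$, which has the wrong type, so it is zero again. For large $t$ we thus have $|T_\psi(a)|\le\frac12$ for all $a\le1$, although the type is correct and the jump is $1$.

\medskip\noindent\textbf{Part 2.}
Write $z=(x_3,\dots,x_d)$ and take $D=\{x_2>x_1^jz^\beta\}$ with $j\ge1$ and $\beta\in\N_0^{d-2}$. The normal at $0$ is not parallel to $e_1$, so the type is wrong. With $\sigma=j+\alpha|\beta|-\alpha>0$,
\[
T_\psi(a)=\int_{x_2>a^\sigma x_1^jz^\beta}\psi\,dx=\int_{x_2>0}\psi\,dx-a^\sigma\int x_1^jz^\beta\,\psi(x_1,0,z)\,dx_1\,dz+o(a^\sigma).
\]
Rapid decay forces both integrals on the right to vanish. So all moments of the compactly supported function $x_1\psi(x_1,0,z)$ are zero, and $\psi$ vanishes on $\{x_2=0\}$. Rotations of $y$ commute with $A_a$. The same argument therefore shows that $\psi$ vanishes on $\{e\cdot y=0\}$ for every unit vector $e\in\R^{d-1}$. For $d\ge3$ these hyperplanes cover $\R^d$.
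\end{proof}

Together, Propositions~\ref{prop:plane} and~\ref{prop:sharp} show that a continuous, compactly supported generator can classify smooth domains with rapid decay if and only if $d=2$.

\section{Conclusion and Future Work}

One extrapolated generator classifies the Taylor polynomials of all interfaces of a piecewise smooth function, in any dimension and with an error smaller than every power of the scale. It also recovers the size of the jump.

Our estimates are asymptotic and pointwise in the parameters. We have not studied their constants or their behaviour under noise. The coefficients $c_k$ can be large, so a practical implementation will have to balance the decay order against stability. Explicit exponents for $l\ge3$ or $m\ge2$ would help with this. It also remains open whether the generator can be chosen independently of the number $m$ of sheets. The frame and approximation questions raised in \cite{LPS} are not addressed here.

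\end{document}
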